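\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\LK{L^{\mathrm{Kim}}}
\newcommand\WF{\mathrm{WF}}
\newcommand\pa{\partial}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cJ{\mathcal J}
\newcommand\bbR{\mathbb R}
\newcommand\bbN{\mathbb N}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{The Exact Singularities of the Dirichlet Problem\\ for Kimura Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to all orders, the singularities of solutions to the Dirichlet
problem for Kimura diffusion operators. If the weights on the Dirichlet
boundary vanish and the data are smooth, then the solution is a smooth function
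plus one term $G\,r\log r$ for each boundary face, with $G$ and $r$ smooth. On
the simplex, $r$ is the sum of the frequencies that vanish on the face. The
result holds for every generalized Kimura operator with such weights on a
compact manifold with corners. For H\"older data the remainder gains
$2-\epsilon$ derivatives, and $\epsilon$ cannot be removed. For constant weights
in $[0,1)$, and boundary values that may jump from face to face, we give a
complete expansion in explicit functions. On the simplex we sum it to a finite
formula.
\end{abstract}

\section{Introduction}
The frequencies of $n+1$ alleles in a population define a point of the simplex
\[
\Sigma_n=\{x\in\bbR^{n+1}:\ x_1+\dots+x_{n+1}=1,\ x_i\ge0\}.
\]
In the large population limit they evolve as a diffusion with generator
\begin{equation}\label{LV}
L=\LK+V,\qquad \LK=\sum_{i,j=1}^{n+1}x_i(\delta_{ij}-x_j)\pa_{x_i}\pa_{x_j},
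\end{equation}
where $V$ is a smooth, inward pointing vector field on $\Sigma_n$. The
restriction of $Vx_i$ to $\{x_i=0\}$ is the \emph{weight} of that face. Mutation
produces positive weights, whereas selection contributes nothing to them. Mean
extinction times and exit probabilities are solutions of
\begin{equation}\label{intro}
Lu=f\text{ in }\operatorname{int}\Sigma_n,\qquad u|_{b\Sigma_n}=g.
\end{equation}

Put $x_I=\sum_{i\in I}x_i$ and $\eta(\tau)=\tau\log\tau$. If $V=0$, $f=-1$ and
$g=0$, then $u=\sum_{I\neq\emptyset}(-1)^{|I|}\eta(x_I)$; see \cite{Li,BBM} for
this and other classical formul\ae. Shimakura \cite{Sh1,Sh2} studied the
boundary value problems with constant weights, and Epstein and Mazzeo \cite{EM}
developed the Schauder theory of \emph{regular} solutions, on which no boundary
values are imposed. Hofrichter, Tran and Jost \cite{HTJ1,HTJ2} treat the case
$V=0$ stratum by stratum, using blow-ups of the simplex. Epstein and Pop
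\cite{EP1,EP2} proved smoothness for the parabolic problem with homogeneous
Dirichlet conditions on faces of weight zero, and described the hitting
distributions.

The closest earlier result is the final theorem of Epstein and Wilkening
\cite{EW}. They assume that the weights vanish, and that $f$ and $L\tilde g$
belong to $\cC^{0,2+\gamma}_{\WF}$ for an extension $\tilde g$ of $g$. They show
that $u-\tilde g$ is an explicit combination of the functions $\eta(x_I)$, plus
a remainder in $\cC^{0,2+\gamma}_{\WF}$. This identifies the leading
singularity. In their discussion of the model problem they anticipate further
terms $x_I^l(\log x_I)^m$ in the remainder, with $m$ bounded in terms of $l$.
Positive weights and discontinuous boundary values are left open there.

In this paper we find all of the singularities. For zero weights and smooth data
we show that
\begin{equation}\label{main}
u=F+\sum_{I}(-1)^{|I|-1}G_I\,x_I\log x_I,\qquad F,\,G_I\in\cC^\infty(\Sigma_n),
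\end{equation}
where $I$ runs over the non-empty proper subsets of $\{1,\dots,n+1\}$. Thus no
higher powers of logarithms, and no products of logarithms, ever appear. Our
main result, Theorem~\ref{thm:zero}, proves this for all generalized Kimura
operators whose weights vanish on the Dirichlet boundary. In that setting $x_I$
is replaced by a solution of an eikonal equation. The theorem also covers data
of finite smoothness. If $f$ has $s>0$ intrinsic derivatives and $g$ has $s+2$,
then $F$ has $s+2-\epsilon$. The hypothesis of \cite{EW} corresponds to
$s=2+\gamma$, where we obtain almost two more derivatives for the remainder.
Proposition~\ref{prop:sharp} shows that the loss of $\epsilon$ is unavoidable.

We then allow any constant weights in $[0,1)$, which is the range where Dirichlet
data can be prescribed. The boundary values need only be smooth on each
hypersurface separately. Theorem~\ref{thm:exp} gives a complete expansion of the
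solution for a generalized Kimura operator, and Theorem~\ref{thm:finite} sums it
to a finite formula for the operators \eqref{LV}. We do not treat weights that
vary along a Dirichlet face.

The singular term attached to one face is obtained by Hadamard's method
\cite{Ha}. The alternating sum over faces is the one used for the leading term
in \cite{EW}; we show that it is correct to all orders. For positive weights we
combine Shimakura's conjugation formula with a boundary layer expansion in the
spirit of \cite{VL}.

\section{Some Facts about Generalized Kimura Operators}

\subsection{Defining functions and weights}
Let $P$ be a compact, connected manifold with corners, with embedded boundary
hypersurfaces $H_1,\dots,H_N$ and defining functions $x_1,\dots,x_N$. We write
$H_I=\bigcap_{i\in I}H_i$. Near a point of $P$ we use as coordinates the $x_i$
that vanish there, together with functions $y_l$. Set $\pa_i=\pa_{x_i}$ and
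$D_i=x_i\pa_i$. A differential operator is \emph{tangent} if it is locally a
polynomial in the $D_i$ and $\pa_{y_l}$ with smooth coefficients.

A \emph{generalized Kimura operator} \cite{EM} is a real second order operator
$L$ with $L1=0$, which is elliptic in the interior and has the local form
\begin{equation}\label{local}
L=\sum_i\bigl(a_ix_i\pa_i^2+\tilde b_i\pa_i\bigr)+L'.
\end{equation}
Here $L'$ is tangent, its terms of second order in $y$ are positive definite, and
the smooth coefficients satisfy $a_i>0$ and $\tilde b_i\ge0$ on $\{x_i=0\}$. Let
\[
\la u,v\ra=\tfrac12\bigl(L(uv)-uLv-vLu\bigr).
\]
Dividing $x_i$ by a positive extension of $(\la x_i,x_i\ra/x_i)|_{H_i}$, and
changing $L'$, we arrange that $a_i=1$. There are then smooth functions $a_{ij}$
and smooth vector fields $Y_i$ on $P$ such that
\begin{equation}\label{gamma}
\la x_i,x_j\ra=\delta_{ij}x_i+a_{ij}x_ix_j,\qquad \la x_i,v\ra=x_iY_iv.
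\end{equation}
The \emph{weight} of $H_i$ is $b_i=(Lx_i)|_{H_i}$. For the operators \eqref{LV}
the barycentric coordinates satisfy \eqref{gamma} with $a_{ij}=-1$.

\subsection{Function spaces}
In each chart substitute $x_i=\xi_i^2$, so that functions on $P$ become even
functions of each $\xi_i$. Let $\|v\|_s$ be the ordinary $\cC^s$-norm of $v$ in
the variables $(\xi,y)$, summed over a finite atlas. For $s>0$ not an integer,
$\Lambda^s(P)$ is the space on which this norm is finite. In the symbols
$\Lambda^s$ the exponent is never an integer. We have
\[
\pa_iv=\frac12\int_0^1(\pa_{\xi_i}^2v)(\dots,\theta\xi_i,\dots)\,d\theta,\qquad
\pa_{\xi_i}\pa_{\xi_j}=4\xi_i\xi_j\pa_i\pa_j+2\delta_{ij}\pa_i .
\]
Hence $\pa_i$ and $L$ lose two derivatives in this scale, while a tangent
operator of order $k$ loses $k$. It also follows that
$\Lambda^\infty:=\bigcap_s\Lambda^s=\cC^\infty(P)$. For $0<\gamma<1$ the spaces
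$\Lambda^\gamma$ and $\Lambda^{2+\gamma}$ are the spaces $\cC^{0,\gamma}_{\WF}$
and $\cC^{0,2+\gamma}_{\WF}$ of \cite{EM,EW}.

We use the standard dyadic description of H\"older spaces, obtained here with
even mollifiers. Every $v\in\Lambda^s$, $s<\infty$, is a sum $\sum_{\nu\ge0}v_\nu$
of smooth functions with
\begin{equation}\label{dyadic}
\|v_\nu\|_t\le C_t2^{\nu(t-s)}\quad\text{for all }t\ge0.
\end{equation}
Conversely, if \eqref{dyadic} holds for one $t<s$ and one $t>s$, then
$\sum v_\nu\in\Lambda^s$.

A continuous function $g$ on a union of hypersurfaces $H_i$, which is of class
$\Lambda^s$ on each of them, extends to an element of $\Lambda^s(P)$. In a chart
take $\sum_{I\ne\emptyset}(-1)^{|I|-1}g|_{x_i=0,\,i\in I}$, with $I$ running over
the sets of these hypersurfaces through the center of the chart. Then use a
partition of unity.

\subsection{The regular problem}
We need three facts from \cite{EM}.
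\begin{itemize}
\item If $v$ is of class $\Lambda^{2+\gamma}$ near $p\in P$, and has a local
maximum at $p$, then $Lv(p)\le0$.
\item If $b_i=0$ for $i\in I$, then there is a generalized Kimura operator $L_I$
on $H_I$ with $(Lv)|_{H_I}=L_I(v|_{H_I})$ for $v\in\Lambda^{2+\gamma}$. Its
weights are the restrictions of the other weights of $L$. This goes back to Sato
\cite{Sa}.
\item The map $1-L:\cC^{k,2+\gamma}_{\WF}(P)\to\cC^{k,\gamma}_{\WF}(P)$ is an
isomorphism for $k\in\bbN_0$ and $0<\gamma<1$ \cite[Ch.~11]{EM}. We use only the
case $k=0$, and the consequence that $1-L$ is bijective on $\cC^\infty(P)$.
\end{itemize}
The last fact extends to our scale by differentiating the equation, a familiar
device for such operators. See \cite{CFPV} for related estimates.

\begin{lemma}\label{lem:reg}
For $0<s\le\infty$ the map $1-L:\Lambda^{s+2}\to\Lambda^s$ is bijective.
\end{lemma}
\begin{proof}
We first show that, for $t\in(0,1)+2\bbN_0$ and every generalized Kimura operator,
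\begin{equation}\label{apriori}
\|v\|_{t+2}\le C(\|Lv\|_t+\|v\|_0),\qquad v\in\cC^\infty(P).
\end{equation}
For $t<1$ this follows from the quoted result. Assume it for some $t$, and let $v$
be supported in a small chart. Differentiating \eqref{local} gives
\[
\pa_iLv=(L+\pa_i+W_i)\pa_iv+M_iv,
\]
where $W_i$ is a tangent vector field and $\|M_iv\|_t\le C\|v\|_{t+2}$. On the
support of $v$ the operator $L+\pa_i+W_i$ agrees with a generalized Kimura
operator on $P$. Thus
\[
\|\pa_iv\|_{t+2}\le C(\|Lv\|_{t+2}+\|v\|_{t+2}).
\]
Since $x\pa_x^2+\frac12\pa_x=\frac14\pa_\xi^2$, the operator
$L-\sum(\tilde b_i-\frac12)\pa_i$ is smooth and uniformly elliptic in $(\xi,y)$.
The classical interior Schauder estimate now gives
$\|v\|_{t+4}\le C(\|Lv\|_{t+2}+\|v\|_{t+2})$. The commutator of $L$ with a cutoff
is tangent of order one. A partition of unity and interpolation therefore yield
\eqref{apriori} for $t+2$.

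By the maximum principle $1-L$ is injective, and $\|(1-L)^{-1}h\|_0\le\|h\|_0$.
With \eqref{apriori} this gives $\|(1-L)^{-1}h\|_{t+2}\le C\|h\|_t$ for smooth
$h$. Given $h\in\Lambda^s$ with $s<\infty$, apply this to the terms of its dyadic
decomposition, with one $t<s$ and one $t>s$. We conclude that
$\sum(1-L)^{-1}h_\nu\in\Lambda^{s+2}$.
\end{proof}

\subsection{The Dirichlet problem}
Fix a non-empty set $\cD\subset\{1,\dots,N\}$ and a constant $\lambda\ge0$. Put
$Z=\bigcup_{i\in\cD}H_i$ and $A=L-\lambda$, and write $A_I=L_I-\lambda$ when $L_I$
is defined. We study
\begin{equation}\label{DP}
Au=f\text{ on }P\setminus Z,\qquad u|_Z=g.
\end{equation}
A \emph{solution} is continuous on $P$, and locally of class $\Lambda^{2+\gamma}$
on $P\setminus Z$ for some $\gamma>0$. The weights of the hypersurfaces not
contained in $Z$ are arbitrary. We always assume that
\begin{equation}\label{U}
u=0\text{ is the only solution with }f=0\text{ and }g=0.
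\end{equation}
By the maximum principle this is automatic if $\lambda>0$, and also if $Z=bP$. In
particular it holds for \eqref{intro}.

\section{A 2-d Example}
The following example exhibits the term $x\log x$, and shows how much regularity
can be expected of the remainder. Let $P=[0,1]\times(\bbR/2\pi\mathbb Z)$, $Z=bP$
and $\lambda=0$. Take $L=x\theta(x)\pa_x^2+\pa_y^2$, where $\theta$ is smooth and
positive on $[0,1)$, equals $1$ on $[0,\frac12]$, and equals $1-x$ near $1$. With
$K_1$ the modified Bessel function, set
\[
v_k(x)=k^{-2}\bigl(2k\sqrt x\,K_1(2k\sqrt x)-1\bigr),\qquad k\ge1.
\]
Then $xv_k''-k^2v_k=1$ and $|v_k|\le k^{-2}$. As $x\to0$,
\begin{equation}\label{bessel}
v_k(x)=\eta(x)+(2\log k+2\gamma_E-1)x+o(x),
\end{equation}
where $\gamma_E$ is Euler's constant. The unbounded factor $\log k$ has the
following consequence.

\begin{proposition}\label{prop:sharp}
For every non-integer $s>0$ there is an $f\in\Lambda^s(P)$ for which the solution
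with $g=0$ cannot be written, near $x=0$, as $F+G\eta(x)$ with $F\in\Lambda^{s+2}$
and $G\in\Lambda^s$.
\end{proposition}
\begin{proof}
Let $\chi\in\cC^\infty_c([0,\frac12))$ equal $1$ near $0$, and put
\[
u=\chi(x)\sum_{\nu\ge0}2^{-\nu s}v_{2^\nu}(x)\cos2^\nu y .
\]
On compact subsets of $\{x>0\}$ the function $v_k+k^{-2}$ decays exponentially in
$k$, with all its derivatives. So $u$ is of class $\cC^{s+2}$ there, and $f=Lu$
differs from $\chi\sum2^{-\nu s}\cos2^\nu y$ by a function in $\Lambda^s$. Hence
$f\in\Lambda^s$.

Suppose that $u=F+G\eta(x)$ near $x=0$. Take the coefficient of $\cos2^\nu y$ and
compare with \eqref{bessel}. The corresponding coefficient of $\pa_xF(0,\cdot)$
must equal $2^{-\nu s}(2\nu\log2+2\gamma_E-1)$. But $\pa_xF(0,\cdot)\in\cC^s$, so
this coefficient is $O(2^{-\nu s})$, a contradiction.
\end{proof}

\section{The Singularity along a Single Face}
In this section we fix a non-empty set $I$ with $S=H_I\ne\emptyset$, and assume
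that $b_i=0$ for $i\in I$. Let $\cJ=\cJ_I\subset\cC^\infty(P)$ be the ideal
generated by $\{x_i:i\in I\}$. A function is \emph{flat} if it belongs to every
power of $\cJ$. Borel's lemma states that, given $F_k\in\cJ^k$, there is a smooth
$F$ with $F-\sum_{k\le K}F_k\in\cJ^{K+1}$ for all $K$.

We first choose the argument of the logarithm.

\begin{lemma}\label{lem:r}
There is an $r=r_I\in\cC^\infty(P)$, positive off $S$, such that $r-x_I\in\cJ^2$
and $\la r,r\ra=qr$, where $q$ is smooth and $q|_S=1$. For the operators
\eqref{LV} we can take $r=x_I$.
\end{lemma}
\begin{proof}
By \eqref{gamma}, $\la\cJ^k,\cJ^l\ra\subset\cJ^{k+l-1}$ for $k,l\ge1$, and
$\la x_I,e\ra-ke\in\cJ^{k+1}$ for $e\in\cJ^k$. Start with $r=x_I$, for which
$\la r,r\ra-r\in\cJ^2$. Suppose that $r-x_I\in\cJ^2$ and $e=\la r,r\ra-r\in\cJ^k$,
with $k\ge2$. Replace $r$ by $r-e/(2k-1)$. Modulo $\cJ^{k+1}$ the new error is
\[
e-\frac{2k}{2k-1}e+\frac1{2k-1}e=0 .
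\]
Borel's lemma thus gives an $r$ for which $\la r,r\ra-r$ is flat. Near $S$ this $r$
is comparable to $x_I$, so the flat error is $r$ times a flat function. Finally we
change $r$ away from $S$ to make it positive. On the simplex
$\la x_I,x_I\ra=x_I(1-x_I)$.
\end{proof}

The equation $\la r,r\ra=r$ is the eikonal equation for $2\sqrt r$, so $r$ plays
the role of a squared intrinsic distance to $S$. Since $L\log r=(Lr-q)/r$, the
product rule gives
\begin{equation}\label{key}
A(G\eta(r))=A(rG)\log r+2\la r,G\ra+(q+Lr)G .
\end{equation}
The last two terms are smooth if $G$ is. As $Lr$ and $\la r,G\ra$ belong to $\cJ$,
their sum equals $G$ on $S$. It remains to make $A(rG)$ small.

Identify a neighborhood of $S$ with $S\times[0,\epsilon)^I$, using a retraction
$\pi$ and the functions $(x_i)_{i\in I}$; see \cite[Lemma 2.1.3]{EM}. Multi-indices
$\alpha$ are supported in $I$. We say that $T$ has \emph{order $2k$} if $Ta$ is a
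finite sum of terms $c\,\pi^*(Ba)$, where $c$ is smooth near $S$, and $B$ is a
differential operator on $S$ with $\|Ba\|_m\le C_m\|a\|_{m+2k}$ for all $m$. Write
\[
A=L_0+A',\qquad L_0=\sum_{i\in I}x_i\pa_i^2 .
\]
The weights $b_i$, $i\in I$, vanish, so $A'$ differentiates in these variables only
through the $D_i$. Therefore, if $T$ has order $2k$, then
$A'(x^\alpha Ta)=x^\alpha T'a$ with $T'$ of order $2k+2$.

\begin{lemma}\label{lem:had}
There are operators $T_\alpha$ of order $2|\alpha|$, with $T_0=\pi^*$, such that the
sums $G^K[a]=\sum_{|\alpha|\le K}x^\alpha T_\alpha a$ satisfy
\begin{equation}\label{had}
A\bigl(rG^K[a]\bigr)=\sum_{|\alpha|=K+1}x^\alpha R_\alpha a,\qquad K\ge0,
\end{equation}
with $R_\alpha$ of order $2K+2$.
\end{lemma}
\begin{proof}
We claim that $Q\mapsto L_0(x_IQ)$ is a bijection of the space of homogeneous
polynomials of degree $k\ge1$ in $(x_i)_{i\in I}$. Write $Q\ne0$ as $x_I^jQ'$, where
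$Q'$ has degree $m=k-j$ and is not divisible by $x_I$. Then
\[
L_0(x_IQ)=x_I^j\bigl[(j+1)(2m+j)Q'+x_IL_0Q'\bigr],
\]
which is not zero because $2m+j>0$. This proves the claim.

For $K=0$, \eqref{had} holds because $r$ and $L_0r$ belong to $\cJ$. Assume it for
$K-1$. By the claim we can solve
\[
L_0(x_IQ)=-\sum_{|\alpha|=K}x^\alpha\pi^*\bigl((R_\alpha a)|_S\bigr),\qquad
Q=\sum_{|\alpha|=K}x^\alpha T_\alpha a,
\]
where the $T_\alpha a$ are constant linear combinations of the coefficients on the
right. After adding $Q$ to $G^{K-1}[a]$ the error is
\[
\sum_{|\alpha|=K}x^\alpha\bigl[R_\alpha a-\pi^*((R_\alpha a)|_S)\bigr]
+L_0\bigl((r-x_I)Q\bigr)+A'(rQ).
\]
Each of the three terms has the form required in \eqref{had}. For the first we
apply Taylor's formula to the coefficients of $R_\alpha$, and for the second we use
$r-x_I\in\cJ^2$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $0<s\le\infty$ and $a\in\Lambda^s(S)$. There is a
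$G\in\Lambda^s(P)\cap\cC^\infty(P\setminus S)$, with $G|_S=a$, such that
$A(G\eta(r))$ extends from $P\setminus S$ to a function $h$ satisfying
\[
h\in\Lambda^{s'}(P)\text{ for all }s'<s,\qquad h|_S=a.
\]
\end{proposition}
\begin{proof}
If $s=\infty$, let $G$ be a Borel sum of $\sum x^\alpha T_\alpha a$. Then $A(rG)$ is
flat, hence so is $A(rG)\log r$, and the result follows from \eqref{key}.

Let $s<\infty$. Choose $K$ with $2K+1>s$, and write $a=\sum a_\nu$ as in
\eqref{dyadic}. Let $\chi$ be a smooth function equal to $1$ on $[0,\delta]$ and to
$0$ on $[2\delta,\infty)$, with $\delta$ small. Set
\[
G_\nu=\chi(4^\nu r)\,G^K[a_\nu],\qquad h_\nu=A(G_\nu\eta(r)).
\]
In the variables $(\xi,y)$, $r$ is comparable to $\sum_{i\in I}\xi_i^2$. So the
derivatives of order $l$ of $x^\alpha\chi(4^\nu r)$ are $O(2^{\nu(l-2|\alpha|)})$.
Since $T_\alpha$ has order $2|\alpha|$, we obtain
\[
\|G_\nu\|_m\le C_m2^{\nu(m-s)},\qquad m\in\bbN_0 .
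\]
On the support of $G_\nu$, multiplication by an element of $\cJ$ improves such
bounds by a factor $4^{-\nu}$. By \eqref{gamma}, $\la r,\cdot\ra$ is a combination of
smooth vector fields on $P$ with coefficients in $\cJ$. Therefore $A(rG_\nu)$,
$\la r,G_\nu\ra$ and $(q+Lr)G_\nu$ obey the same bounds as $G_\nu$.

We now estimate $A(rG_\nu)\log r$. Where $r\ge\delta4^{-\nu}$, the derivatives of order
$l\ge0$ of $\log r$ are $O((1+\nu)2^{\nu l})$. Where $r\le\delta4^{-\nu}$ we use
\eqref{had}. There, for $|\alpha|=K+1$ and $l\le2K+1$, the derivatives of order $l$ of
$x^\alpha\log r$ are continuous and $O((1+\nu)2^{\nu(l-2K-2)})$, while
$\|R_\alpha a_\nu\|_j\le C2^{\nu(j+2K+2-s)}$. Inserting these bounds in \eqref{key}
gives
\[
\|h_\nu\|_m\le C(1+\nu)2^{\nu(m-s)},\qquad 0\le m\le2K+1 .
\]
Thus $G=\sum G_\nu\in\Lambda^s$, and $h=\sum h_\nu\in\Lambda^{s'}$ for all $s'<s$. Both
sums are locally finite off $S$, and $G_\nu|_S=h_\nu|_S=a_\nu$.
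\end{proof}

\section{The Dirichlet Problem with Zero Weights}
We now assume that $b_i=0$ for every $i\in\cD$, and combine the terms constructed
above. Two consequences of Lemma~\ref{lem:reg} are needed. The second is a
removable singularity statement, and does not use \eqref{U}.

\begin{lemma}\label{lem:rem}
Let $h\in\Lambda^s(P)$, with $0<s<\infty$.
\begin{enumerate}
\item[(a)] If $h|_Z=0$, then there is a $v\in\Lambda^{s+2}(P)$ with $Av=h$ and $v|_Z=0$.
\item[(b)] Let $S=H_I$, where $\emptyset\ne I\subset\cD$, and suppose that $h|_S=0$. If
$d\in\Lambda^\gamma(P)$, for some $\gamma>0$, vanishes on $S$, is smooth off $S$, and
satisfies $Ad=h$ there, then $d\in\Lambda^{s+2}(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a function vanishes on $H_I$, with $I\subset\cD$, then so does its image under
$(1-L)^{-1}$, because $1-L_I$ is injective. Hence $L-1$ is an isomorphism between the
subspaces of $\Lambda^{s+2}$ and $\Lambda^s$ of functions vanishing on $Z$. The operator
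$A$ differs from it by a compact operator, and is injective by \eqref{U}. This proves (a).

For (b), suppose that $d\in\Lambda^t$ with $0<t\le s$. The function
\[
d'=(1-L)^{-1}\bigl((1-\lambda)d-h\bigr)\in\Lambda^{t+2}
\]
vanishes on $S$, and $(1-L)(d-d')=0$ off $S$. By the maximum principle $d=d'$. Repeating
the argument finitely many times gives $d\in\Lambda^{s+2}$.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $L$ be a generalized Kimura operator with $b_i=0$ for $i\in\cD$, satisfying
\eqref{U}, and let $0<s\le\infty$, $s\notin\bbN$. Suppose that $f\in\Lambda^s(P)$, and
that $g$ is continuous on $Z$ and of class $\Lambda^{s+2}$ on each $H_i$, $i\in\cD$. Then
\eqref{DP} has a unique solution, and
\begin{equation}\label{sol}
u=F+\sum_{\substack{\emptyset\ne I\subset\cD\\ H_I\ne\emptyset}}(-1)^{|I|-1}G_I\,r_I\log r_I .
\end{equation}
Here $r_I$ is given by Lemma~\ref{lem:r}, $F\in\Lambda^{s'+2}(P)$ for every $s'<s$, and
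\[
G_I\in\Lambda^s(P)\cap\cC^\infty(P\setminus H_I),\qquad
G_I|_{H_I}=f|_{H_I}-A_I(g|_{H_I}).
\]
In particular, if the data are smooth, then $F$ and all the $G_I$ belong to $\cC^\infty(P)$.
\end{theorem}
\begin{proof}
Extend $g$ to $\tilde g\in\Lambda^{s+2}(P)$ and put $a=f-A\tilde g$. For each $I$ in the
sum, apply Proposition~\ref{prop:one} to $a|_{H_I}$. This gives $v_I=G_I\eta(r_I)$ and
$h_I$, with $Av_I=h_I$ off $H_I$ and $h_I=a$ on $H_I$. If $H_I=\emptyset$, set
$v_I=h_I=0$. Each $v_I$ is smooth off $H_I$, vanishes on $H_I$, and belongs to
$\Lambda^\gamma$ for small $\gamma$. Let
\[
v=\sum_{\emptyset\ne I\subset\cD}(-1)^{|I|-1}v_I,\qquad
h=\sum_{\emptyset\ne I\subset\cD}(-1)^{|I|-1}h_I ,
\]
and fix $0<s'<s$.

We claim that the singularities of $v$ cancel on each $H_j$, $j\in\cD$. For a non-empty
$I\subset\cD\setminus\{j\}$ put $J=I\cup\{j\}$ and $d_I=(v_I-v_J)|_{H_j}$. Since
$H_I\cap H_j=H_J$, the function $d_I$ vanishes on $H_J$ and is smooth on
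$H_j\setminus H_J$. On the latter set
\begin{equation}\label{pair}
A_{\{j\}}d_I=(h_I-h_J)|_{H_j}.
\end{equation}
The right side belongs to $\Lambda^{s'}(H_j)$ and vanishes on $H_J$, where $h_I=h_J=a$.
Lemma~\ref{lem:rem}(b), applied on the manifold $H_j$, shows that
$d_I\in\Lambda^{s'+2}(H_j)$. By continuity \eqref{pair} holds on all of $H_j$. The only
index set left unpaired is $\{j\}$, and $v_{\{j\}}=0$, $h_{\{j\}}=a$ on $H_j$. Summing
over $I$, we find that
\begin{equation}\label{cancel}
v|_{H_j}\in\Lambda^{s'+2}(H_j),\qquad h|_{H_j}=a|_{H_j}+A_{\{j\}}(v|_{H_j}).
\end{equation}

The continuous function $v|_Z$ therefore has an extension $e\in\Lambda^{s'+2}(P)$. By
\eqref{cancel}, $a-h+Ae\in\Lambda^{s'}$ vanishes on $Z$. Lemma~\ref{lem:rem}(a) provides
$e'\in\Lambda^{s'+2}$ with $Ae'=a-h+Ae$ and $e'|_Z=0$. Then
\[
u=(\tilde g-e+e')+v
\]
solves \eqref{DP}. It is unique by \eqref{U}. As $v$ does not depend on $s'$, the function
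$F=u-v$ belongs to $\Lambda^{s'+2}$ for every $s'<s$.
\end{proof}

Taking $P=\Sigma_n$ and $r_I=x_I$ proves \eqref{main} for every smooth vector field $V$
tangent to the boundary. Proposition~\ref{prop:sharp} shows that the theorem is false, in
general, with $s'=s<\infty$.

\begin{remark}
For $A=\LK$ and smooth data the Taylor series of $G_I$ can be written down. Let $r=x_I$,
$z=r/(1-r)$, and let $\omega\in H_I$ have coordinates $\omega_j=x_j/(1-r)$, $j\notin I$. On
functions of $r$ and $\omega$ we have $\LK=r(1-r)\pa_r^2+(1-r)^{-1}L_I$. For
$rG=(1-r)\Phi(z,\omega)$, the equation $\LK(rG)=0$ becomes
$z(1+z)\pa_z^2\Phi+L_I\Phi=0$. With $a=G_I|_{H_I}$ we may therefore take
\[
G_I\sim\sum_{k=0}^\infty\frac{(-z)^k}{k!\,(k+1)!}\prod_{j=0}^{k-1}\bigl(L_I+j(j+1)\bigr)a(\omega).
\]
The series terminates if $a$ is a polynomial. For $a=-1$ only the first term remains,
in agreement with the classical formula for the mean exit time.
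\end{remark}

\section{Constant Weights and Discontinuous Data}
In this section the weights $b_i$, $i\in\cD$, are arbitrary constants in $[0,1)$. Sums
and products over $i,j$ run over $\cD$ unless otherwise indicated. Put
\[
\beta_i=1-b_i,\qquad |\beta|=\sum\beta_i,\qquad w=\prod x_i^{\beta_i},\qquad
L_b=\sum(x_i\pa_i^2+b_i\pa_i).
\]
The data are $f\in\cC^\infty(P)$ and $g_i\in\cC^\infty(H_i)$, $i\in\cD$, with no matching
conditions. Let $Z_2$ be the union of the sets $H_i\cap H_j$ with $i\ne j$ in $\cD$. We now
require a solution to be bounded, continuous on $P\setminus Z_2$, and equal to $g_i$ on
$H_i\setminus Z_2$. The requirements on $P\setminus Z$ are as before.

Write $Lx_i=b_i+c_ix_i$, with $c_i$ smooth. If $\Psi$ is a function of $(x_i)_{i\in\cD}$ and
$a$ is a function on $P$, then \eqref{gamma} gives
\begin{equation}\label{prod}
A(a\Psi)=aL_b\Psi+(Aa)\Psi+\sum_i(2Y_ia+c_ia)D_i\Psi
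+a\sum_{i,j}a_{ij}(D_iD_j-\delta_{ij}D_i)\Psi .
\end{equation}
The next lemma rests on Shimakura's conjugation formula \cite{Sh1}; see also \cite{EW,EP1}.

\begin{lemma}\label{lem:conj}
For $0<s<\infty$ the map $A:w\Lambda^{s+2}\to w\Lambda^s$ is bijective.
\end{lemma}
\begin{proof}
Since $L_bw=0$, \eqref{prod} shows that $w^{-1}Aw=L+2\sum\beta_iY_i+c$, with $c$ smooth. By
\eqref{gamma}, $Y_i$ points inward along $H_i$ and is tangent to the other hypersurfaces. So
$L+2\sum\beta_iY_i$ is a generalized Kimura operator. Lemma~\ref{lem:reg} implies that
$w^{-1}Aw$ is Fredholm of index zero, and it is injective by \eqref{U}.
\end{proof}

\subsection{The model functions}
Define
\[
\phi_{i,0}(X)=\frac1{\Gamma(\beta_i)}\int_0^X\tau^{\beta_i-1}e^{-\tau}d\tau,\qquad
\phi_{i,m+1}=-(X\pa_X+m)\phi_{i,m}.
\]
For $m\ge1$, $\phi_{i,m}$ is $X^{\beta_i}e^{-X}$ times a polynomial of degree exactly $m-1$.
The function $\phi_{i,0}(x/t)$ solves $\pa_tv=(x\pa_x^2+b_i\pa_x)v$, and its $m$th
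$t$-derivative is $t^{-m}\phi_{i,m}(x/t)$. Hence $(X\pa_X^2+b_i\pa_X)\phi_{i,m}=\phi_{i,m+1}$.

For $m\in\bbN_0^{\cD}$ and $k\in\mathbb Z$, with $k\ge1$ if $m=0$, set
\[
\Phi_m(X)=\prod\phi_{i,m_i}(X_i),\qquad \Psi_{k,m}(x)=\int_0^1t^{k-1}\Phi_m(x/t)\,dt .
\]
These functions are smooth on $P\setminus Z$. We write $\equiv$ for equality modulo
$w\cC^\infty(P)$, and $e_i$ for the unit multi-indices. Note that $\Phi_m(x)\equiv0$.
Differentiation under the integral gives
\begin{equation}\label{diff}
D_i\Psi_{k,m}=-m_i\Psi_{k,m}-\Psi_{k,m+e_i},\qquad L_b\Psi_{k,m}=\sum_i\Psi_{k-1,m+e_i}.
\end{equation}
Integrating $\pa_t(t^k\Phi_m(x/t))$ over $[0,1]$ gives
\begin{equation}\label{parts}
(k+|m|)\Psi_{k,m}+\sum_i\Psi_{k,m+e_i}=\Phi_m,\qquad \sum_i\Psi_{0,e_i}=\Phi_0-1 .
\end{equation}
Consequently
\begin{equation}\label{Lb}
L_b\Psi_{1,0}\equiv-1,\qquad
L_b\Psi_{k,m}\equiv-(k-1+|m|)\Psi_{k-1,m}\quad\text{if }(k,m)\ne(1,0).
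\end{equation}

For $k\ge1$, $\Psi_{k,m}$ is continuous on $P$ and vanishes on $Z$, by dominated
convergence. The formula
\[
-\Psi_{0,e_i}=\int_{x_i}^\infty\phi_{i,0}'(X)\prod_{j\ne i}\phi_{j,0}(Xx_j/x_i)\,dX
\]
shows that $-\Psi_{0,e_i}$ takes values in $[0,1]$ and is continuous off $Z_2$. It equals $1$
on $H_i\setminus Z_2$, and $0$ on the rest of $Z\setminus Z_2$.

Finally, $X^{-\beta_i}\phi_{i,m}$ is smooth on $[0,\infty)$, and its $j$th derivative is
$O((1+X)^{-j})$. Therefore $\|w^{-1}\Phi_m(x/t)\|_s\le Ct^{-|\beta|-s/2}$ for $0<t\le1$, and
\begin{equation}\label{small}
\Psi_{k,m}\in w\Lambda^s\quad\text{for }0<s<2(k-|\beta|).
\end{equation}

\subsection{The complete expansion}
The model functions describe the solution to every order.

\begin{theorem}\label{thm:exp}
Let $L$ be a generalized Kimura operator with constant weights $b_i\in[0,1)$ for $i\in\cD$,
satisfying \eqref{U}. For smooth data $f$, $(g_i)$ the Dirichlet problem has a unique
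solution $u$. There are finite sums
\[
u_k=\sum_{|m|\le2k+1}U_{k,m}\Psi_{k,m},\qquad U_{k,m}\in\cC^\infty(P),
\]
such that, for every integer $K>|\beta|$,
\begin{equation}\label{exp}
u-(u_0+\dots+u_K)\in w\Lambda^{s+2}\quad\text{for }0<s<2(K-|\beta|).
\end{equation}
The $U_{k,m}$ are obtained by applying differential operators to $f$ and to smooth extensions
$\tilde g_i$ of the $g_i$.
\end{theorem}
\begin{proof}
By \eqref{prod} and \eqref{diff}, $A(a\Psi_{k,m})-aL_b\Psi_{k,m}$ is a combination of the
$\Psi_{k,m'}$ with $m'\ge m$ and $|m'|\le|m|+2$. Its coefficients are differential operators
applied to $a$. Put
\[
u_0=-\sum_i\tilde g_i\Psi_{0,e_i}.
\]
This function has the required boundary values. As $L_b\Psi_{0,e_i}\equiv0$, we have
$Au_0\equiv\sum_{1\le|m|\le3}c_{0,m}\Psi_{0,m}$ with smooth $c_{0,m}$. Set
\[
u_1=-f\Psi_{1,0}+\sum_m\frac{c_{0,m}}{|m|}\Psi_{1,m}.
\]
By \eqref{Lb}, the relation
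\begin{equation}\label{err}
A(u_0+\dots+u_k)-f\equiv\sum_{|m|\le2k+3}c_{k,m}\Psi_{k,m}
\end{equation}
holds for $k=1$. If it holds for $k$, then it holds for $k+1$ with
\[
u_{k+1}=\sum_m\frac{c_{k,m}}{k+|m|}\Psi_{k+1,m}.
\]
For $k=K$ the left side of \eqref{err} lies in $w\Lambda^s$, by \eqref{small}.
Lemma~\ref{lem:conj} removes it by a correction in $w\Lambda^{s+2}$. This gives a solution
satisfying \eqref{exp}. It remains to prove uniqueness, which also shows that this solution is
independent of $K$ and $s$.

Fix $0<\delta<\min\beta_i$. For $i\ne j$ let $\sigma=x_i+x_j$. Direct calculation gives
$L_b(-\log\sigma)\le1/\sigma$ and
\[
L_b\Bigl(\frac{x_i}\sigma\Bigr)^\delta
=-\delta\Bigl(\frac{x_i}\sigma\Bigr)^\delta
\Bigl[(\beta_i-\delta)\frac{x_j}{x_i\sigma}+\frac{b_j}\sigma\Bigr]
\le-\delta(\beta_i-\delta)\frac{x_j}{\sigma^2}.
\]
So, for large $C$, the function
$\psi_{ij}=-\log\sigma+C(x_i/\sigma)^\delta+C(x_j/\sigma)^\delta$ satisfies $L_b\psi_{ij}\le0$.
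Its first and second derivatives with respect to $D_i$ and $D_j$ are bounded. By \eqref{prod},
$L\psi_{ij}$ is bounded above.

Add the $\psi_{ij}$, a positive constant, and a large multiple of the continuous solution of
$Av=-1$, $v|_Z=0$ constructed above. We obtain a function $\psi$ that is continuous off $Z_2$,
non-negative on $Z\setminus Z_2$, tends to $+\infty$ at $Z_2$, and satisfies $A\psi<0$ off $Z$.
If $u$ is a bounded solution with zero data, then $\pm u-\epsilon\psi$ cannot attain a positive
maximum. Thus $|u|\le\epsilon\psi$ for every $\epsilon>0$, and $u=0$.
\end{proof}

\subsection{Summing the expansion on the simplex}
On the simplex finitely many of the model functions suffice. For a non-empty $I\subset\cD$ let
$b_I=\sum_{i\in I}b_i$, and define
\begin{equation}\label{Theta}
\Theta_{I,l}=\prod_{i\in I}x_i^{1-b_i}\int_0^1t^{\,b_I-1-l}e^{-x_I/t}
\prod_{j\in\cD\setminus I}\phi_{j,0}(x_j/t)\,dt,\qquad l=0,1 .
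\end{equation}
If $1_I=\sum_{i\in I}e_i$, then $\Theta_{I,l}$ is a non-zero constant multiple of
$\Psi_{|I|-l,1_I}$.

\begin{theorem}\label{thm:finite}
Let $L=\LK+V$ on $\Sigma_n$ satisfy the hypotheses of Theorem~\ref{thm:exp}. For smooth data
$f$, $(g_i)$ the solution is
\[
u=wF+\sum_{\emptyset\ne I\subset\cD}\bigl(F_{I,0}\Theta_{I,0}+F_{I,1}\Theta_{I,1}\bigr),
\qquad F,\,F_{I,l}\in\cC^\infty(\Sigma_n).
\]
If every $g_i$ vanishes, then we can take $F_{I,1}=0$.
\end{theorem}
\begin{proof}
Here $a_{ij}=-1$, so the last term in \eqref{prod} is $-a(D^2-D)\Psi$, with $D=\sum D_i$. By
\eqref{diff} and \eqref{parts}, $D\Psi_{k,m}=k\Psi_{k,m}-\Phi_m$. Hence
\[
(D^2-D)\Psi_{k,m}\equiv k(k-1)\Psi_{k,m}.
\]
Using this in the recursion \eqref{err}, each step raises $|m|$ by at most one. We may therefore
assume that $u_k$ involves only indices with $|m|\le k+1$. If the $g_i$ vanish, then we start
with $u_0=0$ and $u_1=-f\Psi_{1,0}$, and only indices with $|m|\le k-1$ occur.

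Let $J=\{i:m_i>0\}$. Then $\Phi_m$ is $\Phi_{1_J}$ times a polynomial of degree $|m|-|J|$ in
$(X_i)_{i\in J}$. So $\Psi_{k,m}$ is a linear combination of functions $x^\alpha\Psi_{p,1_J}$, with
$\alpha$ supported in $J$ and
\[
p=k-|\alpha|\ge k-|m|+|J|\ge|J|-1 .
\]
The case $p=|J|-1$ gives a multiple of $x^\alpha\Theta_{J,1}$, and does not arise if the $g_i$
vanish. The case $p=|J|$ gives a multiple of $x^\alpha\Theta_{J,0}$. If $J=\emptyset$, then
$p=k\ge1$, and neither case occurs.

For $p>|J|$, insert $\phi_{j,2}=(X-\beta_j-1)\phi_{j,1}$ in \eqref{parts} to obtain
\[
\Bigl(p-\sum_{j\in J}\beta_j\Bigr)\Psi_{p,1_J}\equiv
-x_J\Psi_{p-1,1_J}-\sum_{j\in\cD\setminus J}\Psi_{p,1_{J\cup\{j\}}},
\]
where the first term on the right is absent if $J=\emptyset$. The factor on the left is at least
$1$, and $p-|J|$ is smaller by one in every term on the right. By induction, $\Psi_{p,1_J}$ is
congruent to a combination of the $\Theta_{I,0}$ with $I\supset J$, in which the coefficient of
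$\Theta_{I,0}$ is a homogeneous polynomial of degree $p-|I|$ in $(x_i)_{i\in I}$. Altogether,
\[
u_k\equiv\sum_{I,l}F^k_{I,l}\Theta_{I,l},\qquad F^k_{I,l}\in\cJ_I^{\max(k-|I|,0)} .
\]

Let $F_{I,l}$ be a Borel sum of $\sum_kF^k_{I,l}$ along $H_I$. For large $K$ we then have
$F_{I,l}-\sum_{k\le K}F^k_{I,l}\in\cJ_I^{K+1-|I|}$. If $\alpha$ is supported in $I$, then
$X^\alpha\Phi_{1_I}$ is a linear combination of the $\Phi_m$. So, for $|\alpha|=K+1-|I|$, the
function $x^\alpha\Theta_{I,l}$ is a linear combination of the $\Psi_{K+1-l,m}$. Together with
\eqref{small} and \eqref{exp} this shows that
\[
u-\sum_{I,l}F_{I,l}\Theta_{I,l}\in w\Lambda^s\quad\text{for }0<s<2(K-|\beta|).
\]
As $K$ is arbitrary, the difference belongs to $w\cC^\infty(\Sigma_n)$.
\end{proof}

\begin{remark}
If the weights $b_i$, $i\in\cD$, vanish, then $\phi_{j,0}(X)=1-e^{-X}$. Expand the product in
\eqref{Theta}. The integral $\int_0^1t^{-1}e^{-\tau/t}dt$ is $-\log\tau$ plus an entire function,
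and $\int_0^1t^{-2}e^{-\tau/t}dt=e^{-\tau}/\tau$. For boundary values that jump from face to face
we conclude that
\[
u=F+\sum_{\emptyset\ne I\subset\cD}\Bigl(\frac{U_I}{x_I}+W_I\log x_I\Bigr),
\qquad F,\,U_I,\,W_I\in\cC^\infty(\Sigma_n).
\]
This describes the probability that a given allele is the first to be lost, for any number of
alleles and any smooth selection term. For three neutral alleles it includes the classical
expression $x_2x_3/(x_1+x_3)+x_2x_3/(x_1+x_2)$ for the first allele; see \cite{Li,BBM}.
\end{remark}

\end{document}
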